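\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\lda}{\swarrow}
\newcommand{\rda}{\searrow}
\newcommand{\lam}{\lambda}
\newcommand{\nat}{\natural}
\newcommand{\oto}{\mathrel{\ooalign{$\longrightarrow$\cr\hidewidth$\circ$\hidewidth\cr}}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\PA}{\CP\bbA}
\newcommand{\sY}{\mathsf{Y}}
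\newcommand{\BB}{\mathbf{B}}
\newcommand{\ChuCon}{\mathbf{ChuCon}}
\newcommand{\QDist}{\CQ\text{-}\mathbf{Dist}}
\newcommand{\QMat}{\CQ\text{-}\mathbf{Mat}}
\newcommand{\QCCat}{\CQ\text{-}\mathbf{CCat}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Mb}{\CM_{\mathrm{b}}}

\title{Back diagonals between $\CQ$-distributors via right adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a small quantaloid $\CQ$, Shen, Tao and Zhang proved that the quantaloid of back diagonals between $\CQ$-distributors is dually equivalent to the quantaloid of skeletal complete $\CQ$-categories and left adjoints. A short proof is given, which uses only elementary rules for implications and the Yoneda lemma. It works with the right adjoint induced by a Chu connection, which is a single implication. The accompanying retraction theorem and the version for $\CQ$-matrices are obtained as well.
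\end{abstract}

\section{Introduction}

Two topics are discussed in this paper:
\begin{itemize}\setlength{\itemsep}{0pt}
\item the duality between back diagonals of $\CQ$-distributors and left adjoints of complete $\CQ$-categories; and
\item a description of Chu connections by right adjoints, from which this duality follows quickly.
\end{itemize}

\subsection{Back diagonals and complete $\CQ$-categories}

Every relation between sets has a concept lattice, and \emph{bonds} \cite{GW} serve as morphisms between relations. The resulting category is equivalent to that of complete lattices and join-preserving maps; see Kent \cite{Kent}, and Mori \cite{Mori} for a formulation with Chu correspondences. Moshier \cite{Moshier} treats the same morphisms by means of meet-preserving maps, and Kr\'{\i}dlo and Ojeda-Aciego \cite{KO} give a lattice-valued version.

Over a small quantaloid $\CQ$, the concept lattice becomes a complete $\CQ$-category $\CM\phi$ attached to a $\CQ$-distributor $\phi$ \cite{SZ}. Shen, Tao and Zhang \cite{STZ} introduced Chu connections and back diagonals as morphisms between $\CQ$-distributors. Their main theorem \cite[Theorem 3.3.5]{STZ} states that $\CM$ induces an equivalence of quantaloids
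$$\Mb:\BB(\QDist)^{\op}\to\QCCat.$$
Shen \cite{Shen} established a parallel equivalence for $\CQ$-closure spaces. More recently, Lai and Pang \cite{LP} showed that the concept lattice functor is representable when $\CQ$ is a commutative quantale; for the equivalence itself they refer to \cite{STZ}.

\subsection{Passing to right adjoints}

The left adjoint $\CM(\zeta,\eta)$ induced by a Chu connection $(\zeta,\eta):\phi\to\psi$ is a composition followed by a closure. Much of the proof in \cite{STZ} is spent on controlling this closure. Functoriality and faithfulness go through a continuity inequality, derived with the help of dual Kan adjunctions. For fullness, $\zeta$ and $\eta$ are constructed separately and two long calculations follow. One of them expands presheaves as joins of tensors and uses the characterization of left adjoints in \cite{Stubbe2006}.

The right adjoint of $\CM(\zeta,\eta)$ is $\mu\mapsto\mu\lda\zeta$, which involves no closure. We base the whole proof on it, through two facts:
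\begin{itemize}\setlength{\itemsep}{0pt}
\item $\zeta$ is the first component of a Chu connection exactly when $-\lda\zeta$ maps $\CM\phi$ into $\CM\psi$;
\item by the Yoneda lemma, every right adjoint $\CM\phi\to\CM\psi$ has the form $-\lda\zeta$.
\end{itemize}
Fullness is the conjunction of these facts. Functoriality becomes associativity, and faithfulness is evaluation at the columns of $\phi$. No continuity inequality, dual Kan adjunction, tensor or criterion for adjointness is needed.

Several ingredients come from earlier work. The right adjoint $-\lda\zeta$ and our formula for $\zeta$ both occur in the proof of \cite[Proposition 3.3.1]{STZ}. Our formula for $\eta$ is the one used for bonds in \cite[Subsection 2.3]{STZ}, and essential surjectivity is proved by the same calculation as in \cite[Theorem 3.3.3]{STZ}. Expressing continuity as the preservation of closed presheaves by a right adjoint is an idea found in \cite{SZ,Shen}. The contribution here is the shorter argument for Proposition \ref{M}. We assume only the basic formalism of $\CQ$-categories, recalled below, and no result of \cite{STZ}.

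\section{Chu connections and back diagonals in a quantaloid}

\subsection{Quantaloids}

A \emph{quantaloid} \cite{Rosenthal} is a category whose hom-sets are complete lattices and whose composition preserves joins on both sides. A \emph{homomorphism} of quantaloids is a functor preserving joins of arrows, and it is an \emph{equivalence} if it is an equivalence of categories. The \emph{implications} $\lda$, $\rda$ are defined by
$$g\circ f\leq h\iff g\leq h\lda f\iff f\leq g\rda h.$$
Clearly $h\lda 1=h=1\rda h$. The associativity of composition gives
\begin{equation}\label{assoc}
\begin{gathered}
(h\lda f)\lda g=h\lda(g\circ f),\qquad f\rda(g\rda h)=(g\circ f)\rda h,\\
(g\rda h)\lda f=g\rda(h\lda f)
\end{gathered}
\end{equation}
whenever the types match. Since $h\lda-$ and $-\rda h$ form an antitone Galois connection, one also has
\begin{equation}\label{galois}
h\lda((h\lda f)\rda h)=h\lda f,\qquad (h\lda(g\rda h))\rda h=g\rda h.
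\end{equation}

\subsection{Chu connections and back diagonals}

\begin{defn}[\cite{STZ}]
Let $f:X_1\to Y_1$ and $g:X_2\to Y_2$ be arrows of a quantaloid $\CK$. A pair $(u:X_1\to X_2,\ v:Y_1\to Y_2)$ is a \emph{Chu connection} $f\to g$ if $f\lda u=v\rda g$. This common value $b$ is its \emph{back diagonal}.
$$\xymatrix@C=4em{X_1\ar[r]^u\ar[d]_f & X_2\ar[d]^g\ar@{-->}[dl]_b\\ Y_1\ar[r]_v & Y_2}$$
\end{defn}

Chu connections are closed under componentwise composition: for $(u,v):f\to g$ and $(u',v'):g\to h$, the rules (\ref{assoc}) yield
$$f\lda(u'\circ u)=(v\rda g)\lda u'=v\rda(v'\rda h)=(v'\circ v)\rda h.$$
They are closed under componentwise joins as well, because $f\lda-$ and $-\rda g$ turn joins into meets. So they form a quantaloid $\ChuCon(\CK)$, whose objects are the arrows of $\CK$.

Write $(u,v)\sim(u',v')$ if two parallel Chu connections have the same back diagonal. The quantaloid of \emph{back diagonals} is the quotient $\BB(\CK)=\ChuCon(\CK)/{\sim}$. In the case we need, the compatibility of $\sim$ with composition and joins will follow from Proposition \ref{M}.

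\section{Chu connections and back diagonals between $\CQ$-distributors}

\subsection{Quantaloid-enriched categories}

Let $\CQ$ be a small quantaloid. The material in this subsection is standard \cite{Stubbe2005}; the direction of arrows follows \cite{STZ}.

A \emph{$\CQ$-category} $\bbA$ is a set $\bbA_0$ whose elements $x$ have types $tx\in\operatorname{ob}\CQ$, together with arrows $\bbA(x,y):tx\to ty$ satisfying $1_{tx}\leq\bbA(x,x)$ and $\bbA(y,z)\circ\bbA(x,y)\leq\bbA(x,z)$. It is preordered by setting $x\leq y$ if $tx=ty$ and $1_{tx}\leq\bbA(x,y)$, and it is \emph{skeletal} if this preorder is antisymmetric. A \emph{$\CQ$-functor} $F:\bbA\to\bbB$ is a type-preserving map with $\bbA(x,y)\leq\bbB(Fx,Fy)$. These are ordered pointwise.

An \emph{adjunction} $F\dashv G$ is a pair of type-preserving maps $F:\bbA_0\to\bbB_0$, $G:\bbB_0\to\bbA_0$ with $\bbB(Fx,y)=\bbA(x,Gy)$. Both maps are then $\CQ$-functors: from $x'\leq GFx'$ one gets $\bbA(x,x')\leq\bbA(x,GFx')=\bbB(Fx,Fx')$, and similarly for $G$. Adjunctions compose. Between skeletal $\CQ$-categories, each of $F$, $G$ determines the other.

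A \emph{$\CQ$-distributor} $\phi:\bbA\oto\bbB$ is a family of arrows $\phi(x,y):tx\to ty$ such that $\bbB(y,y')\circ\phi(x,y)\circ\bbA(x',x)\leq\phi(x',y')$. They form a quantaloid $\QDist$, in which joins are pointwise, the identity on $\bbA$ is the family of its hom-arrows (also written $\bbA$), and
\begin{equation}\label{formulas}
\begin{gathered}
(\psi\circ\phi)(x,z)=\bigvee_y\psi(y,z)\circ\phi(x,y),\\
(\xi\lda\phi)(y,z)=\bigwedge_x\xi(x,z)\lda\phi(x,y),\qquad
(\psi\rda\xi)(x,y)=\bigwedge_z\psi(y,z)\rda\xi(x,z).
\end{gathered}
\end{equation}

Let $*_X$ have a single object, of type $X$, with hom-arrow $1_X$. A \emph{presheaf} of type $X$ on $\bbA$ is a $\CQ$-distributor $\bbA\oto *_X$, and a \emph{copresheaf} is a $\CQ$-distributor $*_X\oto\bbA$. Thus the \emph{columns} $\phi(-,y)$ of a $\CQ$-distributor are presheaves and its \emph{rows} $\phi(x,-)$ are copresheaves. By (\ref{formulas}), implications can be computed on rows and columns; for instance,
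\begin{equation}\label{columns}
\begin{gathered}
(\xi\lda\phi)(-,z)=\xi(-,z)\lda\phi,\qquad(\xi\lda\phi)(y,-)=\xi\lda\phi(-,y),\\
(\psi\rda\xi)(-,y)=\psi(y,-)\rda\xi.
\end{gathered}
\end{equation}
Applied to $\mu\lda\bbA=\mu$ and $\bbB\rda\phi=\phi$, for a presheaf $\mu$ on $\bbA$ and $\phi:\bbA\oto\bbB$, this gives the \emph{Yoneda lemma}:
\begin{equation}\label{yoneda}
\mu\lda\bbA(-,x)=\mu(x),\qquad\bbB(y,-)\rda\phi=\phi(-,y).
\end{equation}

The presheaves on $\bbA$ form a skeletal $\CQ$-category $\PA$ with $\PA(\nu,\mu)=\mu\lda\nu$, whose underlying order is pointwise. By (\ref{yoneda}), the map $\sY:\bbA\to\PA$, $x\mapsto\bbA(-,x)$, preserves hom-arrows. Every $\CQ$-functor $K:\bbB\to\PA$ defines a $\CQ$-distributor $\bbA\oto\bbB$ with columns $Ky$, since its functoriality says that $\bbB(y,y')\circ Ky\leq Ky'$.

Finally, $\bbA$ is \emph{complete} if for each $\mu\in\PA$ there is an object $\sup\mu$ of the same type with $\bbA(\sup\mu,-)=\bbA\lda\mu$. The quantaloid $\QCCat$ has skeletal complete $\CQ$-categories as objects and left adjoint $\CQ$-functors, ordered pointwise, as arrows.

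\subsection{The complete $\CQ$-category $\CM\phi$}

For $\phi:\bbA\oto\bbB$ and $\nu\in\PA$, put
$$c_\phi\nu=(\phi\lda\nu)\rda\phi.$$
Let $\CM\phi$ be the full $\CQ$-subcategory of $\PA$ consisting of the fixed points of $c_\phi$. Its basic properties are known \cite{SZ}, and we include their proofs.

\begin{lem}\label{basic}
Let $\phi:\bbA\oto\bbB$ be a $\CQ$-distributor.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[\rm(1)] The objects of $\CM\phi$ are the presheaves $\lam\rda\phi$, with $\lam$ a copresheaf on $\bbB$. They include every $c_\phi\nu$ and every column of $\phi$.
\item[\rm(2)] $\mu\lda c_\phi\nu=\mu\lda\nu$ for $\mu\in\CM\phi$ and $\nu\in\PA$; that is, $c_\phi:\PA\to\CM\phi$ is left adjoint to the inclusion.
\item[\rm(3)] $\CM\phi$ is skeletal and complete.
\end{itemize}
\end{lem}

\begin{proof}
(1) A fixed point of $c_\phi$ visibly has this form, and $\lam\rda\phi$ is fixed by (\ref{galois}). For the columns, use (\ref{yoneda}).

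(2) Write $\mu=\lam\rda\phi$. By (\ref{assoc}) and (\ref{galois}),
$$\mu\lda c_\phi\nu=\lam\rda(\phi\lda c_\phi\nu)=\lam\rda(\phi\lda\nu)=\mu\lda\nu.$$

(3) $\CM\phi$ is skeletal because $\PA$ is. Let $\varepsilon:\bbA\oto\CM\phi$ have columns $\varepsilon(-,\mu)=\mu$. For a presheaf $\Theta$ on $\CM\phi$ and $\mu\in\CM\phi$, part (2) gives
$$\CM\phi(c_\phi(\Theta\circ\varepsilon),\mu)=\mu\lda(\Theta\circ\varepsilon)=(\mu\lda\varepsilon)\lda\Theta=\CM\phi(-,\mu)\lda\Theta.$$
Hence $\sup\Theta=c_\phi(\Theta\circ\varepsilon)$.
\end{proof}

\subsection{The quantaloids $\BB(\QDist)$ and $\QCCat$}

Let $\phi:\bbA\oto\bbB$ and $\psi:\bbA'\oto\bbB'$ be $\CQ$-distributors. As in \cite{STZ}, a Chu connection $(\zeta,\eta):\phi\to\psi$ is sent to the map
$$\CM(\zeta,\eta):\CM\psi\to\CM\phi,\qquad\mu'\mapsto c_\phi(\mu'\circ\zeta).$$

\begin{prop}\label{M}
$\CM:\ChuCon(\QDist)^{\op}\to\QCCat$ is a full quantaloid homomorphism. Two parallel Chu connections have the same image if and only if they have the same back diagonal.
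\end{prop}

The proof rests on a lemma that removes the component $\eta$ from consideration. For $\zeta:\bbA\oto\bbA'$ and $\mu\in\CM\phi$, write $\zeta_*\mu=\mu\lda\zeta\in\PA'$.

\begin{lem}\label{key}
For a $\CQ$-distributor $\zeta:\bbA\oto\bbA'$, the following are equivalent:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[\rm(i)] $(\zeta,\eta):\phi\to\psi$ is a Chu connection for some $\eta:\bbB\oto\bbB'$.
\item[\rm(ii)] $\zeta_*$ maps $\CM\phi$ into $\CM\psi$.
\end{itemize}
For every such $\eta$ one has $\CM(\zeta,\eta)\dashv\zeta_*$.
\end{lem}

\begin{proof}
Put $b=\phi\lda\zeta$. By (\ref{assoc}) and (\ref{columns}),
\begin{equation}\label{star}
\zeta_*(\lam\rda\phi)=\lam\rda b\qquad\text{and}\qquad\zeta_*(\phi(-,y))=b(-,y)
\end{equation}
for every copresheaf $\lam$ on $\bbB$ and every $y\in\bbB_0$.

(i)$\implies$(ii): If $b=\eta\rda\psi$, then $\zeta_*(\lam\rda\phi)=(\eta\circ\lam)\rda\psi\in\CM\psi$.

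(ii)$\implies$(i): By (\ref{star}), the columns of $b$ lie in $\CM\psi$. Put $\eta=\psi\lda b$. Then (\ref{columns}) gives
$$(\eta\rda\psi)(-,y)=(\psi\lda b(-,y))\rda\psi=c_\psi(b(-,y))=b(-,y),$$
so $\eta\rda\psi=b=\phi\lda\zeta$.

For the adjunction, let $\mu\in\CM\phi$ and $\mu'\in\CM\psi$. By Lemma \ref{basic}(2) and (\ref{assoc}),
\[\CM\phi(c_\phi(\mu'\circ\zeta),\mu)=\mu\lda(\mu'\circ\zeta)=(\mu\lda\zeta)\lda\mu'=\CM\psi(\mu',\zeta_*\mu).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{M}]
By Lemma \ref{key}, $\CM(\zeta,\eta)$ is an arrow of $\QCCat$, and it determines and is determined by its right adjoint $\zeta_*:\CM\phi\to\CM\psi$.

\medskip
{\bf Step 1.} $\CM$ is a quantaloid homomorphism. We have $\bbA_*=1$, and $(\zeta'\circ\zeta)_*=\zeta'_*\zeta_*$ by (\ref{assoc}). Taking left adjoints shows that $\CM$ is a functor. For any $\CQ$-functor $H:\CM\psi\to\CM\phi$, Lemma \ref{basic}(2) gives
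$$\CM(\zeta,\eta)\leq H\iff\mu'\circ\zeta\leq H\mu'\ \text{ for all }\mu'\in\CM\psi.$$
The right-hand condition holds for $\zeta=\bigvee_i\zeta_i$ exactly when it holds for each $\zeta_i$. Hence $\CM$ preserves joins.

\medskip
{\bf Step 2.} $\CM(\zeta,\eta)$ and the back diagonal $b$ determine each other. By Lemma \ref{basic}(1), the first equation of (\ref{star}) recovers $\zeta_*$ from $b$. The second recovers $b$ from $\zeta_*$.

\medskip
{\bf Step 3.} $\CM$ is full. Let $F:\CM\psi\to\CM\phi$ have a right adjoint $G$. The $\CQ$-functor $Fc_\psi\sY:\bbA'\to\CM\phi\subseteq\PA$ defines $\zeta:\bbA\oto\bbA'$ with $\zeta(-,x')=Fc_\psi\sY x'$. For $\mu\in\CM\phi$ and $x'\in\bbA'_0$,
\begin{align*}
(\zeta_*\mu)(x')&=\mu\lda Fc_\psi\sY x'&&\text{(Equation (\ref{columns}))}\\
&=G\mu\lda c_\psi\sY x'&&(F\dashv G)\\
&=G\mu\lda\sY x'&&\text{(Lemma \ref{basic}(2))}\\
&=(G\mu)(x').&&\text{(Equation (\ref{yoneda}))}
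\end{align*}
Thus $\zeta_*=G$, which takes values in $\CM\psi$. Lemma \ref{key} provides a Chu connection $(\zeta,\eta)$ with $\CM(\zeta,\eta)\dashv G$, and so $\CM(\zeta,\eta)=F$.
\end{proof}

Being the kernel of a quantaloid homomorphism, $\sim$ is compatible with composition and joins. Therefore $\CM$ induces a quantaloid homomorphism $\Mb$ on the quotient, and we arrive at the main theorem.

\begin{thm}[{\cite[Theorem 3.3.5]{STZ}}]\label{main}
For every small quantaloid $\CQ$,
$$\Mb:\BB(\QDist)^{\op}\to\QCCat$$
is an equivalence of quantaloids.
\end{thm}

\begin{proof}
By Proposition \ref{M}, $\Mb$ is full and faithful. Let $\bbC$ be a skeletal complete $\CQ$-category, and consider the identity $\CQ$-distributor $\bbC:\bbC\oto\bbC$. Its columns $\sY x$ lie in $\CM\bbC$. Conversely, each $\mu\in\CM\bbC$ is a column, because (\ref{yoneda}) gives
$$\mu=(\bbC\lda\mu)\rda\bbC=\bbC(\sup\mu,-)\rda\bbC=\sY\sup\mu.$$
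So $\sY:\bbC\to\CM\bbC$ is surjective. It preserves hom-arrows, and is therefore injective since $\bbC$ is skeletal. Hence $\bbC\cong\CM\bbC$, and $\Mb$ is essentially surjective.
\end{proof}

\begin{rem}
The inverse of $\Mb$ on arrows can be read off from (\ref{star}): an adjunction $F\dashv G$ with $G:\CM\phi\to\CM\psi$ corresponds to the back diagonal obtained by applying $G$ to each column of $\phi$.
\end{rem}

\subsection{The retraction and $\CQ$-matrices}

The other two main results of \cite{STZ} now take little work. For $F:\bbC\to\bbD$ in $\QCCat$ with right adjoint $G$, define $F^{\nat},G_{\nat}:\bbD\oto\bbC$ by
$$F^{\nat}(y,x)=\bbD(y,Fx),\qquad G_{\nat}(y,x)=\bbC(Gy,x).$$

\begin{thm}[{\cite[Theorem 3.3.3]{STZ}}]
The assignments $\CJ\bbC=(\bbC:\bbC\oto\bbC)$ and $\CJ F=(F^{\nat},G_{\nat})$ define a 2-functor $\CJ:\QCCat\to\ChuCon(\QDist)^{\op}$ with $\CM\CJ\cong 1$. Thus $\QCCat$ is a retract of $\ChuCon(\QDist)^{\op}$.
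\end{thm}

\begin{proof}
By (\ref{formulas}) and (\ref{yoneda}),
$$(\bbD\lda F^{\nat})(x,y)=\bbD(Fx,y)=\bbC(x,Gy)=(G_{\nat}\rda\bbC)(x,y).$$
So $\CJ F$ is a Chu connection from $\bbD$ to $\bbC$, whose back diagonal has columns $\sY Gy$. Identities are clearly preserved. For $F':\bbD\to\mathbb{E}$ with right adjoint $G'$, one has $(F'F)^{\nat}=F^{\nat}\circ F'^{\nat}$ and $(GG')_{\nat}=G_{\nat}\circ G'_{\nat}$, since the joins defining these composites are attained at $Fx$ and $G'z$, respectively, for the entry $(z,x)$. Enlarging $F$ decreases $G$, and so enlarges both $F^{\nat}$ and $G_{\nat}$. Hence $\CJ$ is a 2-functor.

By (\ref{star}), the right adjoint of $\CM\CJ F$ sends $\sY y$ to $\sY Gy$. It therefore corresponds to $G$ under the isomorphisms $\sY$ from the proof of Theorem \ref{main}. Consequently $\CM\CJ F$ corresponds to $F$, which is the naturality of $\sY:1\cong\CM\CJ$.
\end{proof}

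A $\CQ$-category is \emph{discrete} if $\bbA(x,x)=1_{tx}$ and all other hom-arrows are bottom elements. Let $\QMat$ be the full subquantaloid of $\QDist$ on the discrete $\CQ$-categories. Its arrows, the \emph{$\CQ$-matrices}, are arbitrary families $\phi(x,y):tx\to ty$. Write $|\phi|$ for the $\CQ$-matrix underlying a $\CQ$-distributor $\phi$.

\begin{thm}[{\cite[Theorem 3.4.4]{STZ}}]
$\Mb$ restricts to an equivalence of quantaloids $\BB(\QMat)^{\op}\to\QCCat$. Hence
$$\BB(\QMat)^{\op}\simeq\BB(\QDist)^{\op}\simeq\QCCat.$$
\end{thm}

\begin{proof}
Since $\BB(\QMat)$ is a full subquantaloid of $\BB(\QDist)$, it suffices to show that $\CM|\phi|=\CM\phi$ for every $\phi:\bbA\oto\bbB$. The formulas (\ref{formulas}) are the same for distributors and for matrices. So for any $\CQ$-matrix $\lam:*_X\oto\bbB_0$, computing with matrices,
$$\lam\rda\phi=\lam\rda(\bbB\rda\phi)=(\bbB\circ\lam)\rda\phi.$$
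Here $\bbB\circ\lam$ is a copresheaf on $\bbB$, and conversely every copresheaf is such a matrix $\lam$. By Lemma \ref{basic}(1), $\CM|\phi|$ and $\CM\phi$ have the same objects, and by (\ref{formulas}) they have the same hom-arrows.
\end{proof}

\end{document}
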